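\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}

\begin{document}

\title[A short proof of the Bays-Breuillard theorem]
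{A short proof of the Bays-Breuillard theorem on varieties without
power-saving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bays and Breuillard which solves the
Elekes-Szab\'o problem in every arity and dimension. An incidence bound,
applied to fibre products of a variety without power-saving, shows that the
variety is linear in suitable holomorphic co-ordinates. The group then comes
from Weil's theorem on birational group laws, and the division ring from the
endomorphisms which almost preserve a finite set. The proof uses no model
theory, no group configuration theorem and no projective geometry.
\end{abstract}

\maketitle

\section{Introduction}

Let $V\subset\C^n$ be an irreducible variety. A grid
$X_1\times\dots\times X_n$ with sides of size at most $N$ contains
$O(N^{\dim V})$ points of $V$, and one asks when this exponent can be lowered.
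Elekes and Szab\'o \cite{ES} answered the question for surfaces in $\C^3$:
apart from cylinders, the only exceptions come from the addition law of a
one-dimensional algebraic group. Bays and Breuillard \cite{BB} answered it for
all $n$ and $V$, with the factors $\C$ replaced by any varieties of a common
dimension. Here we give a simpler proof of their theorem. To state it we need
three definitions from \cite{BB}.

Throughout, $W_1,\dots,W_n$ are irreducible complex varieties of dimension
$d\ge1$, and $V\subset\prod_iW_i$ is an irreducible closed subvariety. For
$I\subset[n]:=\{1,\dots,n\}$, let $\pi_I$ be the projection to
$\prod_{i\in I}W_i$, and let $V_I$ be the Zariski closure of $\pi_I(V)$. Each
variety carries a fixed finite affine cover. A closed subvariety has
\defn{complexity} at most $C$ if it is cut out in each chart by polynomials of
degree at most $C$.

\begin{definition}
A finite set $X\subset W_i$ is \defn{$(C,\tau)$-cgp} (in coarse general
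position) if $|X\cap Z|\le|X|^{1/\tau}$ for all irreducible closed
$Z\subsetneq W_i$ of complexity at most $C$. The variety $V$ \defn{admits a
power-saving} if there are $\epsilon>0$ and integers $C\ge\tau\ge1$ such that
\[
 |V\cap\textstyle\prod_iX_i|=O(N^{\dim(V)/d-\epsilon})
\]
for all $(C,\tau)$-cgp sets $X_i\subset W_i$ of size at most $N$.
\end{definition}

(Our $N$ is the $N^d$ of \cite{BB}.)

\begin{definition}\label{def:corr}
The variety $V$ is in \defn{co-ordinatewise correspondence} with an irreducible
closed $V'\subset\prod_iW_i'$ if, after permuting the factors, there is an
irreducible closed $\Gamma\subset V\times V'$ with the following properties.
It is dominant and generically finite over both $V$ and $V'$, and for each $i$
the closure $\Gamma_i$ of its image in $V_i\times V_i'$ is generically finite
over both $V_i$ and $V_i'$.
\end{definition}

Equivalently, $\C(V)$ and $\C(V')$ embed in a common field so that $\C(V_i)$
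and $\C(V_i')$ have the same algebraic closure for each $i$. This is an
equivalence relation.

\begin{definition}
Let $G$ be a connected commutative complex algebraic group, and put
$\End^0(G):=\Q\otimes_\Z\End(G)$. A \defn{special subgroup} of $G^n$ is the
identity component of the kernel of a matrix in $\Mat_n(F\cap\End(G))$, where
$F$ is a division subring of $\End^0(G)$. The variety $V$ is \defn{special} if
it is in co-ordinatewise correspondence with a product of special subgroups
$H_t\le G_t^{n_t}$, where $\dim G_t=d$ and $\sum_tn_t=n$.
\end{definition}

\begin{theorem}[{Bays-Breuillard \cite[Theorem 1.11]{BB}}]\label{thm:main}
The variety $V$ admits no power-saving if and only if it is special.
\end{theorem}

\begin{example}
Let $G=\mathbb{G}_m^2$, written additively, let
$\alpha\in\End(G)=\Mat_2(\Z)$, and let
$H=\{(x,y,x+y,x+\alpha y)\}\le G^4$. If $\alpha^2=-1$ then $H$ is special,
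with $F=\Q(\sqrt{-1})$. If $\alpha=\operatorname{diag}(2,3)$ then $\alpha-2$
is a zero divisor, and the proof of Lemma~\ref{lem:ring} shows that $H$ admits
a power-saving.
\end{example}

\begin{remark}
The condition $\dim G_t=d$ is implicit in \cite{BB}. It is needed, since a
line in $W_1=\C^2$ admits a power-saving. A constant co-ordinate corresponds
to the zero subgroup of $\mathbb{G}_a^d$.

When $d=1$ all finite sets are cgp. Moreover $\End^0(G)$ is then a field, and
every connected subgroup of $G^n$ is special, because it projects isogenously
onto some $G^B$ (see \S\ref{par:isog}). So Theorem~\ref{thm:main} contains the
statement for $V\subset\C^n$, which is \cite[Theorem 1.4]{BB}.
\end{remark}

\subsection{Method of proof}
The fibres of the co-ordinate maps $x_i$ form a web on $V$. If $V$ admits no
power-saving, we show in three steps that this is the web of a special
subgroup.

First, write $V$ locally as a graph over some of its co-ordinates. An incidence
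bound forces each matrix $\partial x_j/\partial x_i$ to depend on $x_i$ and
$x_j$ alone. By the Cauchy-Schwarz inequality the same holds on the fibre
product of $V$ with itself over any one co-ordinate. There it says that the
variables separate:
\[
 \partial x_j/\partial x_i=\Omega_j(x_j)^{-1}\,\alpha_{ji}\,\Omega_i(x_i),
 \qquad\alpha_{ji}\text{ constant}.
\]
The forms $\Omega_i\,\dd x_i$ turn out to be closed, and their primitives are
co-ordinates in which $V$ is a linear subspace. This treats all the equations
of $V$ at once.

Second, since $V$ is algebraic, so is vector addition in these co-ordinates.
It is therefore the addition of a commutative algebraic group $G$, and $V$
becomes a subgroup.

Third, the Balog-Szemer\'edi-Gowers theorem gives a set $X\subset G$ such that
every $X-\alpha_{ji}X$ is small. The endomorphisms with this property form a
ring, and general position makes its non-zero elements isogenies. This yields
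the division ring.

The converse rests on the polynomial growth of finitely generated rings of
matrices. Apart from basic algebraic and analytic geometry, we quote only the
incidence bound (Fact~\ref{fact:inc}), two textbook sumset estimates
(Fact~\ref{fact:sum}) and Weil's theorem (Fact~\ref{fact:weil}).

\subsection{Related work}
The only other proof of the full theorem known to us is the original one.
Following Hrushovski \cite{Hr}, it uses pseudo-finite dimensions in an
ultraproduct to build a modular geometry. This geometry is co-ordinatised by
the Veblen-Young theorem. It is then identified using the abelian group
configuration theorem, an extension of work of Evans and Hrushovski, and
Faure's fundamental theorem of projective geometry over rings. The converse
uses filtered rings and the Kaplansky-Amitsur theorem. None of this is needed
here. The incidence bound is common to both proofs, and Weil's theorem enters
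\cite{BB} through the group configuration, so the only added inputs are the
sumset estimates. Chernikov, Peterzil and Starchenko \cite{CPS} treat the case
of codimension $d$ in more general structures, again through group
configurations. They obtain explicit exponents, which we do not.

Several ideas below are borrowed. Lemma~\ref{lem:trivial} is a form of
\cite[Lemma 7.1]{BB}. The use of incidences to limit the size of a family of
fibres comes from \cite{ES,Hr} and \cite[\S5]{BB}. The generic points in
Section~\ref{sec:sharp}, and the proof of general position there, are those of
\cite[\S7.1]{BB}. For $d=1$, turning a large count into a differential
equation is the method of Elekes and R\'onyai \cite{ER} and of Raz, Sharir and
de Zeeuw \cite{RSZ3,RSZ4}. Our computation with $2$-forms is of a kind
familiar in web geometry \cite{AG}. Rings of multipliers which almost preserve
a set are a standard device in sum-product theory \cite{BKT,Tao}, and the
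Balog-Szemer\'edi-Gowers theorem is applied to the Elekes-Szab\'o problem in a
given group in \cite{BDZ}. The result of the appendix is classical, going back
to Weierstrass and Painlev\'e; see \cite{BVO,HP} for modern versions. We
include a proof so as not to rely on the group configuration theorem even
indirectly.

\subsection{Organisation of the paper}
Section~\ref{sec:setup} sets up the counting and states the combinatorial
inputs. Section~\ref{sec:web} linearises the web. Section~\ref{sec:special}
constructs the group and the division ring. Section~\ref{sec:sharp} proves the
converse and concludes. The appendix deals with algebraic addition theorems.

\setcounter{tocdepth}{1}
\tableofcontents

\section{The asymptotic setup}\label{sec:setup}

In this section we restate the absence of a power-saving in a form which is
stable under the operations we need.

\subsection{Rich varieties}

\subsubsection{\textbf{Asymptotic notation}}
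The parameter $N$ tends to infinity through an infinite set of integers.
Finite sets depend on $N$, while $V$, the $W_i$ and all groups are fixed. We
write $a\lesssim b$, or $b\gtrsim a$, for $a\le N^{o(1)}b$. When such a bound
is asserted for each member of a collection, the $o(1)$ is uniform.

A constructible set depending on $N$ has \defn{bounded complexity} if it is a
fibre of a fixed constructible family. For closed sets this agrees with the
notion above. We use freely that bounded complexity is preserved by
intersections, images, fibres, closures and irreducible components, and that a
set of bounded complexity has boundedly many components (see
\cite[\S3]{BGT}).

\begin{definition}
A finite set $X\subset W_i$ is \defn{general} if $|X|\lesssim N$, and
$|X\cap Z|\lesssim1$ whenever $Z\subset W_i$ has bounded complexity and
dimension less than $d$. A finite set $S\subset V$ is \defn{rich} if
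$|S|\gtrsim N^{\dim(V)/d}$ and every $\pi_i(S)$ is general. The variety $V$ is
\defn{rich} if it has a rich subset.
\end{definition}

\begin{lemma}[the trivial bound]\label{lem:trivial}
If the $X_i\subset W_i$ are general and $Z\subset\prod_iW_i$ has bounded
complexity, then
$|Z\cap\prod_iX_i|\lesssim N^{\lfloor\dim(Z)/d\rfloor}$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Put
$e=\lfloor\dim(Z)/d\rfloor$. The points of $W_1$ over which the fibre of $Z$
has dimension greater than $\dim Z-d$ form a set of bounded complexity and
dimension less than $d$. So $\lesssim1$ of them lie in $X_1$, and each of
these contributes $\lesssim N^e$. The other $\lesssim N$ points of $X_1$
contribute $\lesssim N^{e-1}$ each.
\end{proof}

\begin{lemma}\label{lem:rich}
Let $S\subset V$ be rich.
\begin{enumerate}[(i)]
\item If $V^0\subset V$ is dense and open, then $S\cap V^0$ is rich.
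\item For $I\subset[n]$, the set $\pi_I(S)$ is rich in $V_I$, and $d$ divides
$\dim V_I$.
\item If $V$ is in co-ordinatewise correspondence with
$V'\subset\prod_iW_i'$, where $\dim W_i'=d$, then $V'$ is rich.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma~\ref{lem:trivial} to $V\setminus V^0$.

(ii) On some dense open $V^0$ the fibres of $\pi_I$ have dimension
$\dim V-\dim V_I$. By Lemma~\ref{lem:trivial} each contains
$\lesssim N^{(\dim V-\dim V_I)/d}$ points of $S$. So (i) gives
$|\pi_I(S)|\gtrsim N^{\dim(V_I)/d}$. Comparing with Lemma~\ref{lem:trivial}
for $V_I$ gives the divisibility.

(iii) In the notation of Definition~\ref{def:corr}, choose dense open sets
$\Gamma_i^0\subset\Gamma_i$ and $\Gamma^0\subset\Gamma$ on which both
projections have finite fibres, with $\Gamma^0$ mapping into every
$\Gamma_i^0$. Let $S'$ be the set of points of $V'$ related by $\Gamma^0$ to a
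point of $S$. By (i), $|S'|\gtrsim N^{\dim(V)/d}$. Each point of $\pi_i(S')$
is related by $\Gamma_i^0$ to a point of $\pi_i(S)$. This relation has bounded
fibres, and in either direction it preserves bounded complexity and does not
increase dimension. Hence $\pi_i(S')$ is general.
\end{proof}

\begin{lemma}\label{lem:equiv}
The variety $V$ admits no power-saving if and only if it is rich.
\end{lemma}

\begin{proof}
If there is no power-saving, there are $N_1<N_2<\cdots$ and, for each $s$,
$(s,s)$-cgp sets $X_i$ of size at most $N_s$ with
$|V\cap\prod_iX_i|\ge N_s^{\dim(V)/d-1/s}$. Along the sequence $(N_s)$ the set
$V\cap\prod_iX_i$ is rich.

Conversely let $S$ be rich, and put $X_i=\pi_i(S)$. By
Lemma~\ref{lem:rich}(ii), either $X_i$ is a single point or
$|X_i|=N^{1+o(1)}$. In both cases, for any $C$ and $\tau$, the set $X_i$ is
$(C,\tau)$-cgp once $N$ is large. So these sets rule out a power-saving.
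\end{proof}

\subsubsection{\textbf{Isogenies}}\label{par:isog}
Let $G$ be a connected commutative complex algebraic group. Differentiation
embeds $\End^0(G)$ in the ring of linear maps of $\Lie(G)$. A homomorphism
$\beta$ between two such groups is an isogeny (surjective with finite kernel)
exactly when its differential is invertible. In that case there are an integer
$m\ge1$ and an isogeny $\beta'$ such that $\beta\beta'$ and $\beta'\beta$ are
multiplication by $m$. In particular, if a connected subgroup $H\le G^n$
projects isogenously onto $G^B$ for some $B\subset[n]$, then $\Lie(H)$ is the
graph of a matrix with entries in $\End^0(G)$.

\subsection{Incidence bounds and sumset estimates}

\begin{fact}\label{fact:inc}
For every constructible $E\subset\C^a\times\C^b$ there is $\eta>0$ with the
following property. Let $P\subset\C^a$ and $Q\subset\C^b$ have at most $M$
elements each, and let $\nu\ge1$. If any two distinct elements of $Q$ have at
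most $\nu$ common $E$-neighbours in $P$, then
$|E\cap(P\times Q)|=O_E(\nu M^{3/2-\eta})$.
\end{fact}

For fixed $\nu$ this Szemer\'edi-Trotter-type bound is due to Elekes and
Szab\'o \cite[Theorem 9]{ES}. With the linear dependence on $\nu$ it is a case
of \cite[Theorem D]{CPS}, as $E$ is semi-algebraic.

\begin{fact}\label{fact:sum}
The following hold for finite subsets of an abelian group.
\begin{enumerate}[(i)]
\item \textup{(Pl\"unnecke-Ruzsa)} Let $k$ be fixed. If $|Y|\gtrsim N$ and
$|Y-Z_t|\lesssim N$ for $1\le t\le k$, then
$|\pm Z_1\pm\dots\pm Z_k|\lesssim N$.
\item \textup{(Balog-Szemer\'edi-Gowers)} If $|Y|,|Z|,|T|\lesssim N$, and
$y+z\in T$ for $\gtrsim N^2$ pairs $(y,z)\in Y\times Z$, then there is
$Y'\subset Y$ with $|Y'|\gtrsim N$ and $|Y'-Y'|\lesssim N$.
\end{enumerate}
\end{fact}

Part (i) is the usual inequality \cite[\S6.5]{TV}, applied to $Y$ and
$-\bigcup_tZ_t$. Part (ii) is \cite[Theorem 2.29]{TV} followed by (i).

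\section{Linear webs arising from varieties without power-saving}
\label{sec:web}

In this section $W_i=\C^d$ and $V$ is rich. We write $x_i\colon V\to\C^d$ for
the $i$-th co-ordinate, and $x_I=(x_i)_{i\in I}$.

Call $B\subset[n]$, or the tuple $x_B$, a \defn{basis} if
$x_B\colon V\to(\C^d)^B$ is dominant and generically finite. Any maximal $B$
with $x_B$ dominant is a basis. Indeed, for $j\notin B$ the dimension of
$V_{B\cup\{j\}}$ is a multiple of $d$ less than $(|B|+1)d$, so $x_j$ is
algebraic over $\C(x_B)$. Fix a basis $B$ and put $r=|B|$, so that
$\dim V=rd$. Then
\begin{equation}\label{eq:A}
 \dd x_j=\sum_{i\in B}A_{ji}\,\dd x_i\qquad(j\notin B),
\end{equation}
where the $A_{ji}$ are $d\times d$ matrices of rational functions on $V$. The
generic rank of $A_{ji}$ is $\dim V_{(B\setminus\{i\})\cup\{j\}}-(r-1)d$. By
Lemma~\ref{lem:rich}(ii), $A_{ji}$ is therefore zero or generically
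invertible.

Let $\G$ be the bipartite graph on $[n]$ which joins $i\in B$ to $j\notin B$
when $A_{ji}\ne0$. Call $(V,B)$ \defn{indecomposable} if $n\ge2$, the graph
$\G$ is connected, and each $j\notin B$ has at least two neighbours. The main
result of this section is the following.

\begin{theorem}\label{thm:linear}
Let $(V,B)$ be indecomposable. There are a point $p\in V$, local
biholomorphisms $u_l\colon(\C^d,p_l)\to(\C^d,0)$ for $l\in[n]$, and constant
matrices $\alpha_{ji}$, such that $V$ is given near $p$ by the equations
\begin{equation}\label{eq:linear}
 u_j(x_j)=\sum_{i\in B}\alpha_{ji}\,u_i(x_i)\qquad(j\notin B).
\end{equation}
The matrix $\alpha_{ji}$ is invertible if $ij$ is an edge of $\G$, and zero
otherwise. It is the identity for all edges of some spanning tree of $\G$.
\end{theorem}

\subsection{Slopes and incidence bounds}
The next proposition is our only use of Fact~\ref{fact:inc}.

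\begin{proposition}\label{prop:slope}
Let $U$ be a rich subvariety of a power of $\C^d$. Let $y,z$ be two of its
co-ordinates and $c$ a tuple of its co-ordinates, such that $(y,c)$ is a basis
and $(y,z)\colon U\to\C^{2d}$ is dominant. Let $A=\partial z/\partial y$,
computed with $c$ fixed. Then the entries of $A$ are algebraic over $\C(y,z)$.
\end{proposition}

\begin{proof}
Say $c$ consists of $k$ co-ordinates, so that $\dim U=(k+1)d$. Suppose the
conclusion fails. Then the image of the rational map $(y,z,A)$ has dimension
greater than $2d$. So there is a smooth dense open $U^0\subset U$ on which
$(y,c)$ is \'etale, $A$ is regular, and all fibres of $(y,z,A)$ have dimension
less than $(k-1)d$. Take a rich set $S\subset U^0$, and put
$P=y(S)\times z(S)$.

Call an irreducible component of a fibre of $c|_{U^0}$ a \emph{leaf}. The
leaves are disjoint, smooth, of dimension $d$ and of bounded complexity. At
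most $N^{k+o(1)}$ of them meet $S$, each in $\lesssim N$ points. Since
$|S|\gtrsim N^{k+1}$, there is a collection $\mathcal L$ of $\gtrsim N^k$
leaves, each containing $\gtrsim N$ points of $S$. For $L\in\mathcal L$ let
$D_L\subset\C^{2d}$ be the closure of $(y,z)(L)$. It is irreducible, of
dimension $d$ and of bounded complexity, and it contains $\gtrsim N$ points of
$P$.

We claim that a given variety $D$ equals $D_L$ for $\lesssim N^{k-2}$ leaves
$L\in\mathcal L$. Choose a smooth point $q$ of $D$ lying in the image of each
of these finitely many leaves. If $w\in L$ maps to $q$, then $T_wL$ maps onto
the graph of $A(w)$. Hence this graph is $T_qD$, and $A(w)$ is determined by
$D$ and $q$. So all these leaves meet one fibre $\Phi$ of $(y,z,A)$. The set
$c(\Phi)$ has bounded complexity and dimension less than $(k-1)d$. By
Lemma~\ref{lem:trivial} it contains $\lesssim N^{k-2}$ points of $c(S)$, which
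proves the claim.

We can therefore select $N^{2+o(1)}$ distinct varieties $D_L$. Any two of them
meet in dimension less than $d$, so they share $\lesssim1$ points of $P$ by
Lemma~\ref{lem:trivial}. They are fibres of a fixed constructible family, and
they have $\gtrsim N^3$ incidences with $P$. As $|P|\lesssim N^2$,
Fact~\ref{fact:inc} gives $N^3\lesssim N^{3-2\eta}$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:linear}}
Let $V^0\subset V$ be a smooth dense open set on which $x_B$ is \'etale and
every non-zero $A_{ji}$ is invertible. Fix $p\in V^0$. For an edge $ij$ with
$i\in B$, put $A_{ij}=A_{ji}^{-1}$ and $c_{ij}=c_{ji}=x_{B\setminus\{i\}}$.
For any adjacent vertices $k,l$ we then have, on $V^0$:
\begin{enumerate}[(a)]
\item $(x_k,c_{kl})$ is \'etale, and $\partial x_l/\partial x_k=A_{lk}$ when
$c_{kl}$ is fixed;
\item $(x_k,x_l)$ is a submersion to $\C^{2d}$.
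\end{enumerate}
Here (b) holds because whichever of $k,l$ lies outside $B$ has a second
neighbour.

\subsubsection{\textbf{Fibre products}}
Fix a vertex $l$. The variety $\{(x,x')\in V^0\times V^0:x_l=x_l'\}$ is smooth
of pure dimension $(2r-1)d$. Let $U$ be its connected component containing the
diagonal. Then $U$ is irreducible, and we claim that its closure in
$(\C^d)^{2n}$ is rich.

Indeed, take a rich $S\subset V^0$, and partition it according to the connected
components of the fibres of $x_l|_{V^0}$. There are $\lesssim N$ classes. Any
two points of the same class form a point of $U$. By the Cauchy-Schwarz
inequality, $|U\cap S^2|\gtrsim|S|^2/N\gtrsim N^{2r-1}$, as required.

\subsubsection{\textbf{Separation of variables}}
Choose once and for all a neighbour $l^*$ of $l$. By (b) there is a holomorphic
germ $\sigma_l\colon(\C^d,p_l)\to(V^0,p)$ which is a section of $x_l$ and along
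which $x_{l^*}$ is constant. Define the invertible matrix
\[
 \Omega_l(x_l):=A_{l^*l}(\sigma_l(x_l)).
\]
Let $k$ be any neighbour of $l$, possibly $l^*$ itself. On $U$ consider
\[
 y=x_k,\qquad z=x'_{l^*},\qquad c=(c_{kl}(x),\,c_{ll^*}(x')).
\]
By (a), $(y,c)$ is \'etale on $U$, and with $c$ fixed we have
$\partial z/\partial y=A_{l^*l}(x')A_{lk}(x)$. By (b), $(y,z)$ is a submersion
on $U$. By Proposition~\ref{prop:slope}, the differential of
$\partial z/\partial y$ vanishes on $\ker\dd(y,z)$ generically, and hence
everywhere on $U$. So near $(p,p)$ the matrix $A_{l^*l}(x')A_{lk}(x)$ is a
function of $(x_k,x'_{l^*})$. Substituting $x'=\sigma_l(x_l)$, we see that
$\Omega_l(x_l)A_{lk}(x)$ is a function of $x_k$ alone, for $x\in V$ near $p$.

Now carry this out at every vertex. For adjacent $k,l$ the matrix
\[
 \alpha_{lk}:=\Omega_l(x_l)\,A_{lk}(x)\,\Omega_k(x_k)^{-1}
\]
is a function of $x_k$ alone. Its inverse is $\alpha_{kl}$, which is a function
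of $x_l$ alone. By (b) it is constant. Put $\alpha_{ji}=0$ for non-adjacent
$i\in B$ and $j\notin B$. In terms of the $\C^d$-valued $1$-forms
$\omega_l=\Omega_l(x_l)\,\dd x_l$, equation \eqref{eq:A} becomes
\begin{equation}\label{eq:omega}
 \omega_j=\sum_{i\in B}\alpha_{ji}\,\omega_i\qquad(j\notin B).
\end{equation}

\subsubsection{\textbf{Integration}}
The form $\dd\omega_l$ is the pull-back under $x_l$ of a $2$-form $\theta_l$ on
$(\C^d,p_l)$. Let $j\notin B$ have distinct neighbours $i$ and $k$.
Differentiate \eqref{eq:omega}, and evaluate it on two tangent vectors which,
in the chart $x_B$, are $\xi\in\C^d$ in the $i$-th factor and $\zeta\in\C^d$ in
the $k$-th factor. Every term on the right vanishes, so
$\theta_j(A_{ji}\xi,A_{jk}\zeta)=0$. As $A_{ji}$ and $A_{jk}$ are invertible,
$\theta_j=0$. Evaluating instead on two vectors in the $i$-th factor now gives
$\alpha_{ji}\theta_i=0$, so $\theta_i=0$. Every $i\in B$ has a neighbour, so
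all the $\omega_l$ are closed.

Write $\omega_l=\dd u_l$ with $u_l(p_l)=0$. Each $u_l$ is a local
biholomorphism, because $\Omega_l$ is invertible. By \eqref{eq:omega}, the germ
of $V$ at $p$ lies in the manifold \eqref{eq:linear}. The two have the same
dimension, so they coincide. Finally, replacing each $u_l$ by $\lambda_lu_l$
with $\lambda_l\in\mathrm{GL}_d(\C)$ changes $\alpha_{ji}$ to
$\lambda_j\alpha_{ji}\lambda_i^{-1}$. Choosing the $\lambda_l$ one by one along
a spanning tree makes these matrices the identity on its edges. \qed

\section{Varieties with rich subsets}\label{sec:special}

We now deduce the ``only if'' half of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:special}
Every rich variety is special.
\end{proposition}

The next two lemmas treat the indecomposable case. In both we keep the
hypotheses and notation of Theorem~\ref{thm:linear}.

\subsection{The group}
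A holomorphic germ between smooth varieties is \defn{Nash} if the Zariski
closure of its graph has the dimension of the source. In co-ordinates, this
means that its components are algebraic functions. Compositions, inverses and
partial derivatives of Nash germs are Nash \cite[\S5.4]{BER}.

\begin{lemma}\label{lem:group}
There is a connected commutative algebraic group $G$ with $\Lie(G)=\C^d$ such
that the $\alpha_{ji}$ lie in $\End^0(G)$, and $V$ is in co-ordinatewise
correspondence with a connected algebraic subgroup $H\le G^n$ whose Lie algebra
is
\[
 \h=\Big\{v\in(\C^d)^n:\ v_j=\sum_{i\in B}\alpha_{ji}v_i
 \text{ for all }j\notin B\Big\}.
\]
\end{lemma}

\begin{proof}
Put $\phi_l=u_l^{-1}$. Since $V$ is algebraic, for each $j\notin B$ the germ
\begin{equation}\label{eq:nash}
 x_B\mapsto\phi_j\Big(\sum_{i\in B}\alpha_{ji}u_i(x_i)\Big)
\end{equation}
is Nash. Setting all variables but $x_i$ equal to their values at $p$ shows
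that $\phi_j\alpha_{ji}u_i$ is Nash. Following the spanning tree, we find that
$\phi_ku_l$ is Nash for all $k,l\in[n]$.

Take $j\notin B$ with distinct neighbours $i,k$. In \eqref{eq:nash}, substitute
the Nash germs $x_i=\phi_i\alpha_{ji}^{-1}u_j(x)$ and
$x_k=\phi_k\alpha_{jk}^{-1}u_j(y)$, and set the other variables equal to their
values at $p$. This shows that $(x,y)\mapsto\phi_j(u_j(x)+u_j(y))$ is Nash.
Proposition~\ref{prop:aat} then provides $G$ such that $\exp_Gu_j$ is Nash.
Hence so is $f_l:=\exp_Gu_l=(\exp_Gu_j)(\phi_ju_l)$, for every $l$.

Let $H$ be the Zariski closure of the group $\exp_{G^n}(\h)$. It is a connected
algebraic subgroup with $\Lie(H)\supset\h$. Let $\Gamma$ be the Zariski closure
of the graph of the Nash germ $f=(f_1,\dots,f_n)|_V$ at $p$. It is irreducible
of dimension $\dim V$. The image of $f$ is the exponential of a neighbourhood
of $0$ in $\h$, which is Zariski dense in $H$ by the identity theorem. So
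$\Gamma$ dominates both $V$ and $H$, and $\dim H\le\dim V=\dim\h$. Thus
$\Lie(H)=\h$. Each $\Gamma_l$ is the closure of the graph of $f_l$, so $\Gamma$
is a co-ordinatewise correspondence. Lastly $H\to G^B$ is an isogeny, so
$\alpha_{ji}\in\End^0(G)$ by \S\ref{par:isog}.
\end{proof}

\subsection{The division ring}

\begin{lemma}\label{lem:ring}
The $\alpha_{ji}$ lie in a division subring of $\End^0(G)$. Consequently $H$ is
a special subgroup.
\end{lemma}

\begin{proof}
Choose $m\ge1$ such that every $\beta_{ji}:=m\alpha_{ji}$ lies in $\End(G)$.
The non-zero $\beta_{ji}$ are isogenies, and $H$ is the identity component of
the group defined by
\begin{equation}\label{eq:H}
 mg_j=\sum_{i\in B}\beta_{ji}g_i\qquad(j\notin B).
\end{equation}
By Lemma~\ref{lem:rich}(iii), $H$ has a rich subset $S$. We write $X_l$ for
$\pi_l(S)$, also when $S$ is shrunk below. By Lemma~\ref{lem:rich}(ii),
$|X_l|=N^{1+o(1)}$. Note that $H\to G^B$ and all the isogenies below change
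cardinalities only by bounded factors.

\smallskip\noindent
\emph{Step 1: we may assume $|X_l-X_l|\lesssim N$ for all $l$.}
This property survives shrinking $S$, so we may treat one $l$ at a time. Remove
from $S$ the fibres of $\pi_l$ with fewer than $|S|/(2|X_l|)$ points. At least
half of $S$ is left, and each remaining fibre has $\gtrsim N^{r-1}$ points.

Choose $j\notin B$ and distinct neighbours $i,k$ of $j$ with $l\in\{i,j,k\}$.
By the pigeonhole principle, $\gtrsim N^2$ points of $S$ agree in all
co-ordinates from $B\setminus\{i,k\}$. They give $\gtrsim N^2$ solutions in
$X_i\times X_j\times X_k$ of an equation
$mg_j-\beta_{ji}g_i-\beta_{jk}g_k=\text{constant}$. Apply
Fact~\ref{fact:sum}(ii), taking for $Y$ the image of $X_l$ under its
coefficient in this equation. Pulling back, we get $X_l'\subset X_l$ with
$|X_l'|\gtrsim N$ and $|X_l'-X_l'|\lesssim N$. The set
$S\cap\pi_l^{-1}(X_l')$ is still rich, and we replace $S$ by it.

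\smallskip\noindent
\emph{Step 2: the $\beta_{ji}$ almost preserve $X:=X_1$.}
Write $Y\sim Z$ if $|Y|,|Z|\gtrsim N$ and $|Y-Z|\lesssim N$. This relation is
symmetric. It is preserved on translating either set, and on applying an
isogeny to both. By Fact~\ref{fact:sum}(i) it is transitive, and $Y\sim Y$
implies $Y\sim m'Y$ for each integer $m'\ge1$, where $m'Y=\{m'y:y\in Y\}$. By
Step~1, $X_l\sim X_l$ for all $l$.

Let $ij$ be an edge with $i\in B$. There are $\gtrsim N$ points of $S$ which
agree in all co-ordinates from $B\setminus\{i\}$. By \eqref{eq:H}, $mX_j$ meets
a translate of $\beta_{ji}X_i$ in a set $Y$ of size $\gtrsim N$. Hence
\[
 \beta_{ji}X_i\sim Y\sim mX_j\sim X_j .
\]
On the spanning tree $\beta_{ji}=m$, so $X_l\sim X$ for all $l$. Therefore
$\beta_{ji}X\sim X$ for every edge $ij$.

\smallskip\noindent
\emph{Step 3: the ring.} Put
\[
 R:=\{\beta\in\End(G):|X-\beta X|\lesssim N\}.
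\]
It contains $1$ and all the $\beta_{ji}$. It is closed under subtraction by
Fact~\ref{fact:sum}(i), since
$X-(\beta-\gamma)X\subset X-\beta X+\gamma X$.

Let $0\ne\beta\in R$. The cosets of $\ker\beta$ are proper subvarieties of
bounded complexity, and $X$ is general, so $|\beta X|\gtrsim N$. If $\beta(G)$
were a proper subgroup, then for the same reason $X$ would meet $\gtrsim N$ of
its cosets. Each of these cosets would contain at least $|\beta X|$ points of
$X-\beta X$, giving $|X-\beta X|\gtrsim N^2$. So $\beta$ is an isogeny, and
$\beta X\sim X$.

For non-zero $\beta,\gamma\in R$ we now have $\beta\gamma X\sim\beta X\sim X$,
so $R$ is a ring. Choose an isogeny $\beta'$ with $\beta'\beta=m'\ge1$. Then
$\beta'X\sim\beta'\beta X=m'X\sim X$, so $\beta'\in R$. Thus $F=\Q\otimes R$ is
a division subring of $\End^0(G)$ containing the $\alpha_{ji}$. By
\eqref{eq:H}, $H$ is special.
\end{proof}

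\begin{proof}[Proof of Proposition \ref{prop:special}]
By Lemma~\ref{lem:rich}(ii), each $V_i$ is a point or all of $W_i$. Map it to
$\C^d$ by a generically finite rational map. The closure of the resulting image
of $V$ is in co-ordinatewise correspondence with $V$. By
Lemma~\ref{lem:rich}(iii) we may therefore assume that $W_i=\C^d$.

We use induction on $n$. If $n=1$, then $V$ corresponds to $0$ or to
$\mathbb{G}_a^d$. Let $n\ge2$ and fix a basis $B$. By \eqref{eq:A}, each $x_j$
with $j\notin B$ is algebraic over the field generated by the $x_i$ with $i$
adjacent to $j$.

Suppose $[n]$ splits into non-empty sets $I$ and $J$ with no edge between them.
Then $\dim V_I+\dim V_J=\dim V$, so $V=V_I\times V_J$. Both factors are rich,
and induction applies.

Suppose some $j\notin B$ has exactly one neighbour $i$. Then $\C(x_i)$ and
$\C(x_j)$ have the same algebraic closure. So $V$ is in co-ordinatewise
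correspondence with the variety obtained from $V_{[n]\setminus\{j\}}$ by
repeating $x_i$. Repeating a co-ordinate of a special subgroup gives a special
subgroup, so induction applies again.

In the remaining case $(V,B)$ is indecomposable, and Lemmas~\ref{lem:group}
and~\ref{lem:ring} apply.
\end{proof}

\section{Sharpness and proof of the main theorem}\label{sec:sharp}

\subsection{Sharpness}

\begin{proposition}\label{prop:converse}
Every special variety is rich.
\end{proposition}

\begin{proof}
Let $H\le G^n$ be a special subgroup, with division ring $F$ and $\dim G=d$. We
construct a rich subset of $H$, with $N$ running through all large integers.
Products of such sets are rich, so by Lemma~\ref{lem:rich}(iii) this suffices.

Row reduction over $F$ shows that $\Lie(H)$ is the graph of a matrix over $F$.
After clearing denominators, $H$ is the image of a homomorphism
$\beta\colon G^r\to G^n$ with finite kernel, whose entries $\beta_{ji}$ lie in
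$F\cap\End(G)$. In particular $\dim H=rd$.

Let $R_L$ be the additive group generated by $1$ and the products of at most
$L$ of the $\beta_{ji}$. It is free abelian, of rank $\rho_L\ge1$ say. Regard
the $\beta_{ji}$ as $d\times d$ complex matrices, with $e=nrd^2$ entries in
all. The entries of any element of $R_L$ are integer polynomials of degree at
most $L$ in these $e$ numbers, so $\rho_L\le d^2(L+1)^e$.

Fix an integer $s\ge2$. As $\rho_L$ grows polynomially, there is $L$ with
$\rho_L\ge(1-1/s)\rho_{L+1}$. Fix bases of $R_L$ and $R_{L+1}$, and put
$T=\lfloor N^{1/(s\rho_{L+1})}\rfloor$. Let $P\subset R_L$ be the box of
elements with all coefficients in $[-T,T]$. There is a box $Q\subset R_{L+1}$
of side $O_s(T)$ which contains $\sum_i\beta_{ji}P$ for every $j$. Then
\[
 |P|^s\ge N^{1-1/s},\qquad |Q|^s=O_s(N).
\]

Let $C_0\subset\C$ be a countable algebraically closed field over which $G$,
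its affine cover and the $\beta_{ji}$ are defined. Choose
$\gamma=(\gamma_1,\dots,\gamma_s)\in G^s$ generic over $C_0$. For
$q\in R_{L+1}^s$ write $q\gamma=\sum_tq_t\gamma_t$. Suppose
$q^0,\dots,q^\kappa\in R_{L+1}^s$ are linearly independent in the left
$F$-vector space $F^s$. The matrix with these rows has a right inverse over
$F$, so it defines a surjection $G^s\to G^{\kappa+1}$. Hence
\begin{equation}\label{eq:trd}
 \operatorname{trdeg}\big(C_0(q^0\gamma,\dots,q^\kappa\gamma)/C_0\big)
 =(\kappa+1)d .
\end{equation}
The case $\kappa=0$ shows that $q\mapsto q\gamma$ is injective. Put
\[
 Y=\{q\gamma:q\in P^s\},\qquad X=\{q\gamma:q\in Q^s\},\qquad S=\beta(Y^r).
\]
Then $S\subset H\cap X^n$, $|X|=O_s(N)$ and
$|S|\ge N^{r(1-1/s)}/|\ker\beta|$.

Let $Z\subsetneq G$ be closed of complexity at most $C$. It is defined over an
extension of $C_0$ of transcendence degree at most $\kappa$, where $\kappa$
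depends only on $G$ and $C$. Any $\kappa+1$ points of $Z$ then generate a field
of transcendence degree at most $\kappa+(\kappa+1)(d-1)<(\kappa+1)d$ over
$C_0$. By \eqref{eq:trd}, the $q\in Q^s$ with $q\gamma\in Z$ span a left
$F$-subspace of dimension at most $\kappa$. A vector in this subspace is
determined by a fixed set of at most $\kappa$ of its entries. So
$|X\cap Z|\le|Q|^\kappa=|X|^{\kappa/s}$.

Now let $s$ tend to infinity sufficiently slowly with $N$. Then $X$ is general
and $|S|\gtrsim N^r$, so $S$ is rich.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Lemma~\ref{lem:equiv}, $V$ admits no power-saving exactly when it is rich.
By Propositions~\ref{prop:special} and~\ref{prop:converse}, it is rich exactly
when it is special. \qed

\appendix
\section{Algebraic addition theorems}

Here we prove the classical statement used in Lemma~\ref{lem:group}.

\begin{proposition}\label{prop:aat}
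Let $\phi$ be a germ of biholomorphism of $\C^d$ at $0$. Suppose that
$\phi(u+v)=\mu(\phi(u),\phi(v))$ for a Nash germ $\mu$. Then there are a
connected commutative algebraic group $G$ and an identification $\Lie(G)=\C^d$
such that $\exp_G\phi^{-1}$ is Nash.
\end{proposition}

We deduce it from Weil's theorem (\cite{Weil}; see also \cite[\S5.1]{BLR}).

\begin{fact}\label{fact:weil}
Let $W$ be an irreducible complex variety with an associative rational map
$*\colon W\times W\dashrightarrow W$ such that $(x,y)\mapsto(x,x*y)$ and
$(x,y)\mapsto(x*y,y)$ are birational. Then there is a birational map from $W$
to a connected algebraic group which carries $*$ to the group law.
\end{fact}

\begin{proof}[Proof of Proposition \ref{prop:aat}]
Let $\M$ be the field of meromorphic germs at $0\in\C^d$. For subfields $K,K'$
of $\M$ containing $\C$, let $K_uK'_v$ be the field of germs in $(u,v)$
generated by the $f(u)$ with $f\in K$ and the $g(v)$ with $g\in K'$.

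Let $K$ be generated over $\C$ by the components of $\phi$ and their first
partial derivatives. Differentiating $\phi(u+v)=\mu(\phi(u),\phi(v))$ at $v=0$
shows that $K$ is a finite extension of $\C(\phi)$. Differentiating minimal
equations over $\C(\phi)$ then shows that $K$ is closed under partial
derivatives. Hence so is the field
\[
 M:=\{f\in\M:f(u+v)\in K_uK_v\}.
\]

\begin{claim}\label{cl:alg}
The components of $\phi$ are algebraic over $M$.
\end{claim}

\begin{proof}
For each component $\phi_k$, the germ $\phi_k(u+v)$ is algebraic over $K_uK_v$.
The derivations $\partial/\partial u_t-\partial/\partial v_t$ preserve $K_uK_v$
and kill this germ. So they kill the coefficients of its monic minimal
polynomial, as otherwise it would satisfy an equation of lower degree. These
coefficients therefore have the form $f(u+v)$, and each such $f$ lies in $M$.
\end{proof}

\begin{claim}\label{cl:rat}
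We have $M\subset K$, and $f(u+v)\in M_uM_v$ for every $f\in M$.
\end{claim}

\begin{proof}
Let $f\in M$, and write
\begin{equation}\label{eq:frac}
 f(u+v)\sum_la_l(u)c_l(v)=\sum_la_l(u)b_l(v),
\end{equation}
where $a_l,b_l,c_l\in K$, the $a_l$ are linearly independent over $\C$, and the
$c_l$ are not all zero. Multiply by a common denominator of the $a_l(u)$, and
expand in powers of $u$. The coefficients of $f(u+v)$ are constant multiples of
$f(v)$ and its derivatives, so they lie in $M$.

The sum on the left of \eqref{eq:frac} is non-zero. Take one of its non-zero
terms of lowest degree in $u$, and compare the coefficients of that monomial on
the two sides. This gives $fc=b$ with $b,c\in K$ and $c\ne0$. So $f\in K$.

Comparing all coefficients turns \eqref{eq:frac} into a homogeneous linear
system over $M$ in the unknowns $b_l,c_l$. It has a non-zero solution in $K$,
and hence one in $M$. In that solution the $c_l$ are not all zero, by the
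independence of the $a_l$. So $f(u+v)\in K_uM_v$. By symmetry
$f(u+v)\in M_uK_v$, so \eqref{eq:frac} can be written with the $a_l$ in $M$.
The same argument then puts the $b_l$ and $c_l$ in $M$ as well.
\end{proof}

By the two claims, $M$ is finitely generated of transcendence degree $d$ over
$\C$. Let $\psi$ be a tuple of generators, and let $W$ be the Zariski closure
of its image, so that $M=\psi^*\C(W)$. By Claim~\ref{cl:rat} there is a
rational map $*$ with
\[
 \psi(u+v)=\psi(u)*\psi(v).
\]
As $\psi$ has Zariski dense image, $*$ is commutative and associative, and
$(x,y)\mapsto(x,x*y)$ is dominant, of degree $e$ say. For $x$ in a dense open
subset of $W$, the map $y\mapsto x*y$ also has degree $e$. For generic small
$t$, both $\psi(t)$ and $\psi(-t)$ lie in this subset. The two corresponding
maps send $\psi(u)$ to $\psi(u\pm t)$, so they are mutually inverse. Hence
$e=1$.

By Fact~\ref{fact:weil} we may replace $(W,*)$ by a connected commutative
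algebraic group $(G,+)$ of dimension $d$. The identity
$\psi(u)=\psi(u+t)-\psi(t)$, for generic small $t$, shows that $\psi$ is
holomorphic at $0$. It is a local homomorphism, so $\psi=\exp_G\lambda$ for a
linear map $\lambda\colon\C^d\to\Lie(G)$. The elements of $M$ are constant in
the directions of $\ker\lambda$, and by Claim~\ref{cl:alg} so is $\phi$. Thus
$\lambda$ is an isomorphism, and we use it to identify $\Lie(G)$ with $\C^d$.
Finally $\psi\phi^{-1}$ is Nash, since $M\subset K$ is algebraic over
$\C(\phi)$.
\end{proof}

\end{document}
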